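\documentclass[12pt,leqno]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\E}{{\rm E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem{prb}{Problem}

\title{Choice number of Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For every large $k$, we construct a graph $G$ with choice number at most $k$ whose Cartesian square has choice number $\Omega(k\log k)$. This disproves a conjecture of Borowiecki, Jendrol', Kr\'al' and Mi\v skuf from 2006.
\end{abstract}

\section{Introduction}
The {\it Cartesian product} $G\bx H$ of two graphs has vertex set $V(G)\times V(H)$, and two pairs are adjacent if they agree in one coordinate and are adjacent in the other. We write $[n]=\{1,\ldots,n\}$. The Kneser graph $KG_{n,r}$ has the $r$-element subsets of $[n]$ as vertices, with disjoint sets joined by an edge. Its independent sets are the {\it intersecting} families, that is, families in which any two sets meet.

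A graph is {\it $k$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of $k$ colors, there is a proper coloring in which every vertex gets a color from its list. The least such $k$ is the {\it choice number} $ch(G)$. A graph is {\it $d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$, and the {\it coloring number} $col(G)$ is the least such $d$ plus one. Greedy coloring shows that $ch(G)\le col(G)$.

The chromatic number of a product is easy to find: Sabidussi \cite{Sab} showed that $\chi(G\bx H)=\max\{\chi(G),\chi(H)\}$. The choice number is much harder to handle. Already the equality $ch(K_n\bx K_n)=n$ is the Dinitz conjecture, which was proved by Galvin \cite{Gal}. For general graphs, Borowiecki, Jendrol', Kr\'al' and Mi\v skuf \cite{BJKM} proved that
\begin{equation}\label{eqbjkm}
ch(G\bx H)\le \min\{ch(G)+col(H),\ col(G)+ch(H)\}-1.
\end{equation}
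They also showed that $ch(G\bx K_{a,b})=ch(G)+a$ when $b$ is large enough, so that \eqref{eqbjkm} can be tight. Kaul and Mudrock later studied how large $b$ has to be \cite{KM2} and improved \eqref{eqbjkm} for certain factors \cite{KM1}.

By a theorem of Alon \cite{A}, sharpened by Saxton and Thomason \cite{ST}, every $k$-choosable graph has coloring number at most $2^{(1+o(1))k}$. Thus, for two $k$-choosable factors, \eqref{eqbjkm} gives an upper bound that is exponential in $k$, while the examples above only reach $2k-1$. The authors of \cite{BJKM} expected the truth to be linear.

\begin{conj}[\cite{BJKM}]
There is a constant $A$ such that $ch(G\bx H)\le A\big(ch(G)+ch(H)\big)$ for all graphs $G$ and $H$.
\end{conj}

We show that the conjecture is false, even for $G=H$. To our knowledge, no superlinear lower bound was known before. Logarithms are natural unless a base is given, and we do not optimize the constants.

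\begin{thm}\label{thmmain}
For every sufficiently large $k$ there is a graph $G$ such that
$$ch(G)\le k\qquad\text{and}\qquad ch(G\bx G)\ge 10^{-5}\,k\log k.$$
\end{thm}

Both bounds grow out of the work of Bulankina and Kupavskii \cite{BK} on the choice number of Kneser graphs. For their upper bound, they send each color to a random element of $[n]$ and allow it on the sets that contain this element. For their lower bound, they use an argument of Erd\H os and Lov\'asz \cite{EL} to place every intersecting family inside one of a few simple families, and then defeat all tuples of such families by random lists. (Containers and random lists were combined earlier in \cite{ST}.)

We run these two arguments on about $\log k$ Kneser graphs at once. Each vertex of our graph carries a sequence of elements of $[n]$, and the initial segments of this sequence are vertices of Kneser graphs of growing uniformity. In $G$, a color sent to a single element is useful in all these Kneser graphs simultaneously. In $G\bx G$, a color is only worth a bounded number of them in total (Lemma~\ref{lemkey}), and this costs a factor of order $\log k$. We borrow two further ideas. Letting vertices of different types rank the colors differently is due to M\'eroueh and Thomason \cite{MT}. Completing a coloring by using that small subgraphs of a random graph are sparse goes back to Alon and Krivelevich \cite{AK}.

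Theorem~\ref{thmmain} and \eqref{eqbjkm} are still far apart, which suggests the following question.
\begin{prb}
Is $ch(G\bx H)=O(k\log k)$ for all $k$-choosable graphs $G$ and $H$?
\end{prb}

\section{Proofs}
We use the Chernoff bound in the following form: if $X$ is a sum of independent indicator variables, then $\Pr[X\le \E X/2]\le e^{-\E X/8}$. The edges of our graph come from sparse random graphs, whose properties we record first.

\begin{lem}\label{lemrand}
Fix $0<\delta\le 1/10$. For every sufficiently large $N$ there is a graph $R$ on $N$ vertices such that
\begin{itemize}
\item[(i)] $R$ has at most $\delta^{-3}N$ edges;
\item[(ii)] any two disjoint sets of at least $\delta N$ vertices each are joined by an edge;
\item[(iii)] every subgraph of $R$ with at most $\delta^5N$ edges is $3$-degenerate.
\end{itemize}
\end{lem}
\begin{proof}
Put $d=2\delta^{-2}$ and include each edge independently with probability $d/N$. The expected number of edges is at most $\delta^{-2}N$, so (i) fails with probability at most $\delta\le 1/10$. Property (ii) fails with probability at most $3^Ne^{-d\delta^2N}=(3e^{-2})^N=o(1)$.

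If (iii) fails, then $R$ has a subgraph with minimum degree at least $4$ and at most $\delta^5N$ edges. Hence, for some $1\le t\le \delta^5N/2$, there are $t$ vertices that span at least $2t$ edges. For a given $t$, this has probability at most
$$\Big(\frac{eN}{t}\Big)^t\Big(\frac{et}{4}\Big)^{2t}\Big(\frac dN\Big)^{2t}=\Big(\frac{e^3d^2t}{16N}\Big)^t\le (3\delta)^t.$$
The sum over $t\ge1$ is at most $3/7$. So all three properties hold with positive probability.
\end{proof}

Let us now define the graph. Fix a sufficiently large $k$ and put
$$s=\Big\lfloor \frac18\log_2k\Big\rfloor,\qquad m=2^s,\qquad n=m^4.$$
For $j\in[s]$, put
$$p_j=\frac{2^j}{n},\qquad \delta_j=e^{-kp_j/72}.$$
Since $m\le k^{1/8}$ and $n\le\sqrt k$, we have
\begin{equation}\label{eqpar}
kp_j\ge 2\sqrt k\qquad\text{and}\qquad \delta_s<\ldots<\delta_1\le e^{-\sqrt k/36}.
\end{equation}
A {\it type} is a sequence of $m$ distinct elements of $[n]$. Let $\T$ be the set of all types, so that
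\begin{equation}\label{eqtypes}
|\T|\le n^m\le e^{k^{1/8}\log k}.
\end{equation}
For $w\in\T$ and $j\in[s]$, let $w[j]$ be the set of the first $2^j$ entries of $w$. If $w$ is a uniformly random type, then for any distinct $x,y\in[n]$ we have
\begin{equation}\label{eqprob}
\Pr\big[x\in w[j]\big]=p_j\qquad\text{and}\qquad \Pr\big[x,y\in w[j]\big]\le \frac{m^2}{n^2}.
\end{equation}

Let $N$ be a multiple of $|\T|$ that is sufficiently large in terms of $k$. Split a set $V$ of $N$ vertices into classes $V_w$, $w\in\T$, of equal size. A vertex $v\in V_w$ is said to have type $w$, and we write $v[j]$ for $w[j]$. For each $j\in[s]$, take a graph $R_j$ on $V$ given by Lemma~\ref{lemrand} with $\delta=\delta_j$. Let $G_j$ consist of those edges $uv$ of $R_j$ for which $u[j]\cap v[j]=\emptyset$. In particular, $v\mapsto v[j]$ is a homomorphism from $G_j$ to $KG_{n,2^j}$. Our graph is
$$G:=G_1\cup\ldots\cup G_s.$$
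Since $s\ge 0.06\log k$ for large $k$, Theorem~\ref{thmmain} follows from the next two statements.

\begin{thm}\label{thmub}
We have $ch(G)\le k$.
\end{thm}

\begin{thm}\label{thmlb}
We have $ch(G\bx G)>ks/6000$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmub}]
Suppose that each vertex $v$ has a list $L(v)$ of $k$ colors. Send every color $c$ to an element $f(c)\in[n]$, independently and uniformly at random. Put $q=6s+1$, and call a vertex $v$ {\it $j$-poor} if fewer than $q$ colors $c\in L(v)$ satisfy $f(c)\in v[j]$.

The number of such colors is binomial with mean $kp_j$, and $q\le kp_j/2$ by \eqref{eqpar}. Therefore, $v$ is $j$-poor with probability at most $e^{-kp_j/8}=\delta_j^9$. By Lemma~\ref{lemrand}(i), the expected number of edges of $R_j$ with a $j$-poor endpoint is at most $2\delta_j^6N$. So this number exceeds $\delta_j^5N$ with probability at most $2\delta_j$. As $\sum_j2\delta_j<1$, we can fix $f$ such that, for every $j\in[s]$, at most $\delta_j^5N$ edges of $R_j$ have a $j$-poor endpoint.

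For each vertex $v$, order the colors $c\in L(v)$ by the position of $f(c)$ in the type of $v$. The colors whose image does not occur in this sequence go last, and ties are broken arbitrarily. Let $L'(v)$ consist of the first $q$ colors. Then, for every $j$,
\begin{equation}\label{eqshort}
f(L'(v))\subset v[j]\quad\text{unless $v$ is $j$-poor.}
\end{equation}

Let $F$ be the graph on $V$ formed by the edges $uv$ of $G$ with $L'(u)\cap L'(v)\ne\emptyset$. If $uv$ is an edge of $G_j$, then $u[j]\cap v[j]=\emptyset$. So, by \eqref{eqshort}, every edge of $F\cap G_j$ has a $j$-poor endpoint. By the choice of $f$ and Lemma~\ref{lemrand}(iii), the graph $F\cap G_j$ is $3$-degenerate. It follows that any $t$ vertices span at most $3st$ edges of $F$, and so $F$ is $6s$-degenerate.

Since $q>6s$, we can color $F$ properly from the lists $L'(v)$. The endpoints of any other edge of $G$ have disjoint lists $L'$, so this is a proper coloring of $G$.
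\end{proof}

\subsection{Proof of Theorem~\ref{thmlb}}
We begin with the structure of independent sets of $G$. For $I\subset V$ and $j\in[s]$, put
$$\A_j(I):=\{w\in\T: |I\cap V_w|\ge\delta_jN\}.$$
By \eqref{eqpar}, we have $\A_1(I)\subset\ldots\subset\A_s(I)$. It is also clear that
\begin{equation}\label{eqrare}
\text{at most $|\T|\delta_jN$ vertices of $I$ have a type outside $\A_j(I)$.}
\end{equation}
The next lemma says that all the sets $\A_j(I)$ are essentially contained in stars with a common center. The dichotomy in its proof is the case of pairs in the structure theorem for intersecting families from \cite{BK}.

\begin{lem}\label{lemstar}
For every independent set $I$ of $G$ there is an element $x\in[n]$ such that, for each $j\in[s]$, at most $|\T|/n$ types $w\in\A_j(I)$ satisfy $x\notin w[j]$.
\end{lem}
We fix one such $x$ for each $I$ and call it the {\it center} of $I$.
\begin{proof}
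Write $\A_j=\A_j(I)$ and $\ff_j=\{w[j]:w\in\A_j\}$. The family $\ff_j$ is intersecting. Indeed, suppose that $w,w'\in\A_j$ and $w[j]\cap w'[j]=\emptyset$. By Lemma~\ref{lemrand}(ii), some edge of $R_j$ joins $I\cap V_w$ to $I\cap V_{w'}$. This edge belongs to $G_j$, contrary to the independence of $I$.

Call $j$ {\it large} if $|\A_j|>|\T|/n$. We claim that for large $j$ the sets of $\ff_j$ have a common element. Suppose not. Take any $S\in\ff_j$ and, for each $y\in S$, a set $S_y\in\ff_j$ with $y\notin S_y$. Every member of $\ff_j$ contains some $y\in S$ and some $z\in S_y$, and here $z\neq y$. There are at most $m^2$ such pairs $\{y,z\}$. By \eqref{eqprob}, we get $|\A_j|/|\T|\le m^4/n^2=1/n$, a contradiction.

If no index is large, then any $x$ will do. Otherwise $s$ is large, and we let $x$ be a common element of the sets of $\ff_s$. Only large $j$ need to be checked. Take such a $j$, and let $y$ be a common element of the sets of $\ff_j$. Since $\A_j\subset\A_s$, every $w\in\A_j$ satisfies $x,y\in w[s]$. If $y\ne x$, then \eqref{eqprob} gives $|\A_j|/|\T|\le m^2/n^2<1/n$, which is impossible. So $y=x$, and $x\in w[j]$ for all $w\in\A_j$.
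\end{proof}

An independent set of $G\bx G$ has a center in each row and in each column, and these centers may all be different. The following lemma is the heart of the proof. Each term of the sum in it is at most $1$, so the trivial bound would be $s$.

\begin{lem}\label{lemkey}
Let $a,b:V\to[n]$ be arbitrary functions, and let $u,v$ be independent uniformly random vertices of $V$. Put
$$P_j:=\Pr\big[a(v)\in u[j]\text{ and }b(u)\in v[j]\big].$$
Then $\sum_{j=1}^sP_j/p_j\le7$.
\end{lem}
\begin{proof}
For $x,y\in[n]$, put $\alpha_x=\Pr[a(v)=x]$ and $\beta_y=\Pr[b(u)=y]$. Fix $j$, write $p=p_j$, and define
$$A_{xy}:=\Pr\big[a(v)=x,\ y\in v[j]\big],\qquad B_{xy}:=\Pr\big[b(u)=y,\ x\in u[j]\big].$$
Since $u$ and $v$ are independent, $P_j=\sum_{x,y}A_{xy}B_{xy}$. By \eqref{eqprob}, we have $\sum_xA_{xy}=p$ for each $y$ and $\sum_yB_{xy}=p$ for each $x$. In particular, all $A_{xy}$ and $B_{xy}$ are at most $p$. Hence the terms $A_{xy}B_{xy}$ with a given $x$ add up to at most $p^2$, and so do the terms with a given $y$.

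We use this estimate for each $x$ with $\alpha_x>p$ and for each $y$ with $\beta_y>p$. To the remaining terms we apply $A_{xy}B_{xy}\le (A_{xy}^2+B_{xy}^2)/2$. This gives
\begin{equation}\label{eqsplit}
P_j\le\sum_{x:\,\alpha_x>p}p^2+\sum_{y:\,\beta_y>p}p^2+\frac12\sum_{x:\,\alpha_x\le p}\sum_yA_{xy}^2+\frac12\sum_{y:\,\beta_y\le p}\sum_xB_{xy}^2.
\end{equation}

Let $v'$ be an independent copy of $v$, and put $Z=|v[j]\cap v'[j]|$. Let $\xi_x$ be the indicator of the event $a(v)=a(v')=x$. Since $Z\le1+\binom Z2$, we have
$$\sum_yA_{xy}^2=\E[\xi_xZ]\le\alpha_x^2+\E\Big[\xi_x\binom Z2\Big].$$
Moreover, $\sum_x\xi_x\le1$, and $\E\binom Z2\le\binom m2m^2/n^2\le1/n$ by \eqref{eqprob}. Therefore,
$$\sum_{x:\,\alpha_x\le p}\sum_yA_{xy}^2\le\frac1n+\sum_{x:\,\alpha_x\le p}\alpha_x^2.$$
By symmetry, the same bound holds for the last double sum in \eqref{eqsplit}, with $\beta_y$ in place of $\alpha_x$. Dividing \eqref{eqsplit} by $p_j=2^j/n$, we obtain
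$$\frac{P_j}{p_j}\le2^{-j}+\sum_xg_j(\alpha_x)+\sum_yg_j(\beta_y),\quad\text{where}\quad g_j(\alpha):=\begin{cases}p_j,&\alpha>p_j,\\ \alpha^2/(2p_j),&\alpha\le p_j.\end{cases}$$

The numbers $p_j$ form a geometric progression with ratio $2$. So, for any $\alpha>0$, those $p_j$ that are smaller than $\alpha$ have sum at most $2\alpha$, and the reciprocals of the others have sum at most $2/\alpha$. Thus $\sum_jg_j(\alpha)\le3\alpha$, and this also holds for $\alpha=0$. Since $\sum_x\alpha_x=\sum_y\beta_y=1$, we conclude that $\sum_jP_j/p_j\le1+3+3=7$.
\end{proof}

Together, the two lemmas give a small collection of containers for the independent sets of the product.

\begin{lem}\label{lemcont}
There is a collection $\mathcal C$ of at most $2^{2s|\T|N}$ sequences $(C_1,\ldots,C_s)$ of subsets of $V\times V$ with the following properties.
\begin{itemize}
\item[(a)] Every sequence in $\mathcal C$ satisfies $\sum_{j=1}^s|C_j|/p_j\le9N^2$.
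\item[(b)] For every independent set $I$ of $G\bx G$ there is a sequence in $\mathcal C$ such that $|I\setminus C_j|\le2|\T|\delta_jN^2$ for all $j\in[s]$.
\end{itemize}
\end{lem}
\begin{proof}
Let $I$ be independent in $G\bx G$. Its rows $I^v=\{u:(u,v)\in I\}$ and its columns $I_u=\{v:(u,v)\in I\}$ are independent in $G$. Let $C_j$ be the set of pairs $(u,v)$ such that the type of $u$ belongs to $\A_j(I^v)$ and the type of $v$ belongs to $\A_j(I_u)$. Let $\mathcal C$ consist of all sequences $(C_1,\ldots,C_s)$ that arise in this way. Such a sequence is determined by $2sN$ subsets of $\T$, which gives the bound on $|\mathcal C|$. Property (b) follows by applying \eqref{eqrare} to each row and each column.

For (a), let $a(v)$ be the center of $I^v$ and let $b(u)$ be the center of $I_u$. The classes $V_w$ have equal size. So, by Lemma~\ref{lemstar}, at most $N^2/n$ pairs $(u,v)\in C_j$ have $a(v)\notin u[j]$, and at most $N^2/n$ have $b(u)\notin v[j]$. Hence $|C_j|\le(P_j+2/n)N^2$, with $P_j$ as in Lemma~\ref{lemkey}. It follows that
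$$\sum_{j=1}^s\frac{|C_j|}{p_j}\le\Big(7+2\sum_{j=1}^s2^{-j}\Big)N^2\le9N^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlb}]
Put $K=\lfloor ks/6000\rfloor$. Give each vertex of $G\bx G$ a uniformly random $K$-element subset of $[2K]$ as its list, independently of the other vertices. We show that, with positive probability, there is no proper coloring from these lists.

Fix a tuple $\mathcal K\in\mathcal C^{2K}$, that is, a sequence $(C_1^c,\ldots,C_s^c)\in\mathcal C$ for each color $c\in[2K]$. Summing Lemma~\ref{lemcont}(a) over the colors and averaging over $j$, we find an index $j=j(\mathcal K)$ such that
$$\sum_{c=1}^{2K}|C_j^c|\le\frac{18Kp_j}{s}N^2.$$
Thus at least $N^2/2$ vertices of $G\bx G$ lie in at most $z:=36Kp_j/s$ of the sets $C_j^1,\ldots,C_j^{2K}$. Note that $z\le K/2$, since $p_j\le m^{-3}$.

Call a vertex {\it stranded} for $\mathcal K$ if it lies outside $C_j^c$ for every color $c$ in its list. A vertex that lies in exactly $h\le z$ of the sets $C_j^c$ is stranded with probability
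$$\prod_{i=0}^{h-1}\frac{K-i}{2K-i}\ge3^{-z}\ge\exp\Big(-\frac{36\log3}{6000}\,kp_j\Big)\ge e^{-kp_j/144}=\sqrt{\delta_j}.$$
These events are independent for different vertices, and the expected number of stranded vertices is at least $\sqrt{\delta_j}N^2/2$. By the Chernoff bound, the probability that fewer than $\sqrt{\delta_j}N^2/4$ vertices are stranded is at most $e^{-\sqrt{\delta_s}N^2/16}$.

The number of tuples $\mathcal K$ is at most $2^{4Ks|\T|N}$. None of $K$, $s$, $|\T|$ and $\delta_s$ depends on $N$, so for large $N$ we have
$$2^{4Ks|\T|N}\cdot e^{-\sqrt{\delta_s}N^2/16}<1.$$
Hence we can fix the lists so that every $\mathcal K\in\mathcal C^{2K}$ has at least $\sqrt{\delta_j}N^2/4$ stranded vertices, where $j=j(\mathcal K)$.

Suppose that $G\bx G$ has a proper coloring from these lists, with color classes $Y_1,\ldots,Y_{2K}$. For each $c$, take the sequence that Lemma~\ref{lemcont}(b) provides for $Y_c$. Let $\mathcal K$ be the resulting tuple, and put $j=j(\mathcal K)$. A stranded vertex of color $c$ belongs to $Y_c\setminus C_j^c$, and so
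$$\frac{\sqrt{\delta_j}}{4}N^2\le\sum_{c=1}^{2K}|Y_c\setminus C_j^c|\le4K|\T|\delta_jN^2.$$
By \eqref{eqpar} and \eqref{eqtypes}, this implies
$$1\le16K|\T|\sqrt{\delta_j}\le16K\exp\Big(k^{1/8}\log k-\frac{\sqrt k}{72}\Big).$$
Since $K\le k\log k$, the right-hand side is smaller than $1$ for large $k$, a contradiction. Therefore $ch(G\bx G)\ge K+1>ks/6000$.
\end{proof}

\end{document}
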